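\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Pfister numbers and essential dimension over dyadic fields}
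\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The essential dimension of spin groups shows that a quadratic form of dimension $n$ in $I^3$ may need exponentially many $3$-fold Pfister forms. For $I^d$ with $d \ge 4$ it is unknown whether the number of $d$-fold Pfister forms needed is bounded at all. We prove that it is bounded in terms of $n$ and $d$ alone over all henselian valued fields of characteristic $0$ and residue characteristic $2$, with no restriction on the value group, the residue field, or the defect. We also show that the bound must be at least exponential in $n$. The main step bounds the number of Steinberg relations needed to see that a sum of symbols vanishes in Milnor $K$-theory modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $I^d(K)$ for the $d$-th power of the fundamental ideal in the Witt ring of a field $K$. The $n$-dimensional forms in $I^3$ are those that come from $\Spin_n$-torsors, so they all belong to one family of finite type. Brosnan, Reichstein and Vistoli \cite{BRV} found that this family needs exponentially many parameters. The exact number is now known in every characteristic for $n > 14$, see \cite{ChM}, \cite{GG}, and \cite{Totaro}. For $d \ge 4$ no algebraic group is available to play the role of $\Spin_n$, and it is unknown whether finitely many parameters suffice.

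This paper solves the local form of that problem at the prime $2$. Call a field \emph{dyadic} if it has characteristic $0$ and carries a henselian valuation whose residue field has characteristic $2$. Nothing else is assumed. For example, the henselization of any field of characteristic $0$ at any extension of the $2$-adic valuation is dyadic.

\subsection*{Pfister numbers}
For $q \in I^d(K)$, the \emph{Pfister number} $\Pf_d(q)$ is the least $P$ such that $q = \pm\pi_1 \pm \cdots \pm \pi_P$ in the Witt ring, for $d$-fold Pfister forms $\pi_i$. The question whether it is bounded in terms of $d$ and $\dim q$ goes back to \cite{BRV}, and it is recorded as open for all $d \ge 4$ in \cite[\S5]{HOR}.

\begin{thm} \label{MT}
For all $n$ and $d$ there is an integer $P(n,d)$ such that $\Pf_d(q) \le P(n,d)$ for every dyadic field $K$ and every $n$-dimensional form $q$ in $I^d(K)$.
\end{thm}

The closest earlier results concern rigid fields such as $\C((t_1))\cdots((t_m))$. Over those, Pfister numbers grow polynomially in $n$, see \cite{PST}, \cite{Raczek}, \cite{Lorenz}, and \cite{HOR}. The fields $\C((t_1))\cdots((t_m))$ are dyadic, because $\C$ is. The class of all dyadic fields, on the other hand, is large enough to exhibit the exponential growth found in \cite{BRV}, in every degree.

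\begin{thm} \label{lower}
Let $d \ge 3$, $m \ge 1$, and $n = 2^{d-2}(m+1)$. There is a dyadic field $K$ and an $n$-dimensional form $q \in I^d(K)$ such that $\Pf_d(q) \ge (2^{m/2} - n)/2^d$.
\end{thm}

For $d = 3$ this is the order of growth $2^{n/4}$ obtained in \cite{BRV}. Our proof does not use the incompressibility of Severi--Brauer varieties.

\subsection*{Relations among symbols}
Call $a_1 \ot \cdots \ot a_d \in (K^\times/K^{\times 2})^{\ot d}$ a \emph{Steinberg tensor} if $a_i + a_j = 1$ for some $i \ne j$. The quotient by the span of these tensors is $k_d(K)$, Milnor $K$-theory modulo $2$. By \cite{Voevodsky} and \cite{OVV} it is isomorphic to $H^d(K, \Z/2)$ and to $I^d(K)/I^{d+1}(K)$. We deduce Theorem \ref{MT} from the following.

\begin{thm} \label{relations}
For all $m$ and $d$ there is an integer $R(m,d)$ with the following property. If $K$ is dyadic and a sum of $m$ pure tensors in $(K^\times/K^{\times 2})^{\ot d}$ vanishes in $k_d(K)$, then it is a sum of at most $R(m,d)$ Steinberg tensors.
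\end{thm}

A Brauer class is split by a field exactly when its Severi--Brauer variety has a point over that field. The problem of finding such a variety in higher degrees is studied in \cite{Krashen}. We solve it for dyadic splitting fields.

\begin{cor} \label{splitting}
Let $E$ be a field of characteristic $0$ and $\alpha \in H^d(E, \Z/2)$. There is an $E$-scheme $X$ of finite type such that, for every extension $L/E$, if $X(L) \ne \emptyset$ then $\alpha_L = 0$, and the converse holds when $L$ is dyadic.
\end{cor}

These statements hold over the field itself; no extension of odd degree is made.

\subsection*{Essential dimension}
For a form $q$ in $I^d(K)$, put $\ed_{I^d}(q)$ for the least transcendence degree over $\Q$ of a subfield $K_1 \subseteq K$ such that $q$ is extended from a form in $I^d(K_1)$.

\begin{cor} \label{ed}
The supremum of $\ed_{I^d}(q)$ over all $n$-dimensional forms in $I^d$ of dyadic fields is finite. For $d \ge 3$ and $n = 2^{d-2}(m+1)$ it is at least $2^m - m - 1 - n^2$.
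\end{cor}

We do not settle the problem for arbitrary fields, which remains open. The argument also gives no explicit value for $P(n,d)$.

\subsection*{The method}
We show that $k_d$ of an ultraproduct of dyadic fields injects into the ultraproduct of their groups $k_d$. The description of the unit filtration of $k_d$ by differential forms is due to Kato \cite{Kato:cdvf} and Bloch--Kato \cite{BK} for discrete valuations. The number of steps in that filtration is unbounded, so it cannot be climbed one step at a time. Instead we cross all the infinitesimal levels at once by coarsening the valuation, and then double the level finitely many times. The last level is handled by a relative use of a lemma of Kato. Coarsenings of ultrapowers are a familiar tool in the model theory of valued fields, see for example \cite{AK} and \cite{JK}.

\subsection*{Notation}
For a dyadic field $(K,v)$ we write $\cO$, $\fm$, $F$, and $\Gamma$ for the valuation ring, its maximal ideal, the residue field, and the value group. Put $e := v(2) > 0$ and $\fa_\gamma := \{ f \mid v(f) \ge \gamma \}$. For $\gamma > 0$, let $U^\gamma$ be the ideal of $k_*(K)$ generated by the symbols $\{1+f\}$ with $f \in \fa_\gamma$. By Hensel's lemma $1 + 4\fm$ consists of squares, so $U^\gamma = 0$ for $\gamma > 2e$.

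Put $[r] := \{1, \ldots, r\}$. For a sequence $x = (x_1, \ldots, x_r)$ and $S \subseteq [r]$, we write $x^S$ for the product and $x_S$ for the list of the $x_j$ with $j \in S$. Let $\Lambda$ be the exterior algebra over $\F_2$ on $\omega_1, \ldots, \omega_r$, and put
\[
\omega_S := \prod_{j \in S} \omega_j \quad \text{and} \quad \omega^S := \sum_{j \in S} \omega_j.
\]
Tensor products are over $\Z$, so elements of $\fa_\gamma \ot \Lambda$ have coefficients in $\fa_\gamma/2\fa_\gamma$.

We write $\pf{a} := \langle 1, -a \rangle$. By the Arason--Pfister Hauptsatz \cite{AP}, a symbol whose Pfister form is anisotropic is nonzero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols and differential forms} \label{symbols.sec}

Let $K$ be a dyadic field. For nonzero $f, g \in \fm$, the elements $(1+f)/(1-fg)$ and $-f(1+g)/(1-fg)$ have sum $1$. Expanding their symbol gives
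\begin{equation} \label{product}
\{1+f, 1+g\} = \{1 - fg,\ f(1+f)(1+g)\}.
\end{equation}
In particular, $U^\gamma U^\delta \subseteq U^{\gamma+\delta}$.

Fix a \emph{level} $\gamma > 0$ and put $\gamma^+ := \gamma + \min(\gamma, e)$. For $f \in \fa_\gamma$ and $y_1, \ldots, y_n \in K^\times$, write
\[
[f; y_1, \ldots, y_n] := \{1+f, y_1, \ldots, y_n\} \bmod U^{\gamma^+}.
\]
This bracket is additive in $f$ and vanishes for $f \in \fa_{\gamma^+}$, hence for $f \in 2\fa_\gamma$. It is multiplicative in each $y_i$, and by \eqref{product} it vanishes if some $y_i$ is in $1 + 2\cO$, for example if $y_i = -1$. Consequently it is alternating in the $y_i$. As $\{1+f, -f\} = 0$ and $1 + g^2 + 2g$ is a square, we have
\begin{equation} \label{rules}
[f; f, \ldots] = 0 \quad \text{and} \quad [g^2 + 2g; \ldots] = 0 \qquad \text{for $0 \ne f \in \fa_\gamma$ and $g^2 \in \fa_\gamma$.}
\end{equation}

Let $x = (x_1, \ldots, x_r)$ be a sequence in $K^\times$. An \emph{expansion} of $y \in K^\times$ in $x$ is a congruence
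\[
y \equiv \sum_{S \subseteq [r]} y_{(S)} \bmod 2y\cO \quad \text{with $y_{(S)} = c_S^2 x^S$, $c_S \in K$, and $v(y_{(S)}) \ge v(y)$.}
\]
Given one, we set $\ell(y) := \sum_S (y_{(S)}/y)\, \omega^S \in \cO \ot \Lambda^1$. This plays the role of $\dd y/y$. Define a homomorphism
\[
\e \colon \fa_\gamma \ot \Lambda^n \to k_{n+1}(K)/U^{\gamma^+} \quad \text{by} \quad \e(f \omega_I) := [f; x_I].
\]

\begin{lem} \label{expand}
If $y_1, \ldots, y_n$ have expansions in $x$, then
\[
[f; y_1, \ldots, y_n] = \e\big(f\, \ell(y_1) \cdots \ell(y_n)\big).
\]
Moreover, $\e$ vanishes on every element of the form
\begin{equation} \label{trivial}
\sum_{|I| = n} (g_I^2 + 2g_I)\, \omega_I + \sum_{S,\ |J| = n-1} h_{S,J}^2\, x^S \omega^S \omega_J \quad \text{with $g_I^2$ and $h_{S,J}^2 x^S$ in $\fa_\gamma$.}
\end{equation}
\end{lem}

\begin{proof}
We treat one entry $y$ at a time, omit the others, and assume $f \ne 0$. Put $f_S := f y_{(S)}/y$, so that $\sum f_S \equiv f \bmod 2\fa_\gamma$. If $f_S \ne 0$, then \eqref{rules} gives
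\[
0 = [f_S; f_S] = [f_S; f] + [f_S; x^S] + [f_S; y].
\]
Summing over $S$ and using $[f;f] = 0$, we obtain $[f; y] = \sum_S [f_S; x^S]$, which is the first claim. For $h = h_{S,J}^2 x^S \ne 0$ we have $\e(h \omega^S \omega_J) = [h; h, x_J]$, so the second claim follows from \eqref{rules}.
\end{proof}

We say that $x$ is \emph{orthogonal} if $v(\sum c_S^2 x^S) = \min v(c_S^2 x^S)$ for all $c_S \in K$. The associated graded ring $\gr K$ has characteristic $2$, and its nonzero homogeneous elements are invertible. Orthogonality means that the leading forms of the $x^S$ are linearly independent over $(\gr K)^2$.

\begin{prop} \label{nonzero}
Let $x$ be orthogonal.
\begin{enumerate}
\item \label{nonzero.1} If $\sum_j \{a_{j1}, \ldots, a_{jd}\} = 0$ and each $a_{ji}$ has an expansion in $x$, then $\sum_j \ell(a_{j1}) \cdots \ell(a_{jd}) = 0$ in $\cO \ot \Lambda^d$.
\item \label{nonzero.2} Let $0 < s < 2e$, and suppose each $f_I \in \fa_s$, for $|I| = n$, is zero or has an expansion in $x$. If $\sum_I \{1 + f_I, x_I\}$ is in $U^\delta$ for some $\delta > s$, then every coefficient of $\sum_I f_I \ell(f_I) \omega_I$ has valuation $> s$.
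\end{enumerate}
\end{prop}

\begin{proof}
Order $\Gamma \oplus \Z\iota$ lexicographically, so that $\iota > 0$ is infinitesimal with respect to $\Gamma$. Let $K'$ be the henselization of $K(T)$ for the valuation $v(\sum c_j T^j) = \min (v(c_j) - j\iota)$. Then $\gr K' = (\gr K)[T^{\pm 1}]$, so $(x_1, \ldots, x_r, z)$ is orthogonal in $K'$ whenever $v(z) = -\iota$. For such a $z$, the form $\pf{1+4z, x_1, \ldots, x_r}$ is isometric to
\[
\sum_S \pm x^S (X_S^2 + X_S Y_S - z Y_S^2).
\]
For $(X,Y) \ne (0,0)$ we have $v(XY) > \min(v(X^2), v(zY^2))$, so this form is anisotropic by orthogonality. Hence $\{1 + 4z, x_1, \ldots, x_r\} \ne 0$.

At a level $\gamma > e$ of $K'$ we have $U^{\gamma^+} = 0$, so $\e$ takes values in $k_*(K')$. If the coefficient of some $\omega_I$ in a homogeneous element $\zeta$ has valuation $2e - \iota$, then $\e(\zeta) \{x_{[r] \setminus I}\}$ is a symbol of the kind just considered. Therefore $\e(\zeta) \ne 0$.

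For \eqref{nonzero.1}, suppose $\zeta := \sum_j \ell(a_{j1}) \cdots \ell(a_{jd})$ has a coefficient $c$ with $v(c) < e$. Put $g := 4T/c$, so $v(g) > e$. By Lemma \ref{expand} at the level $v(g)$,
\[
\{1+g\} \sum_j \{a_{j1}, \ldots, a_{jd}\} = \e(g\zeta) \ne 0,
\]
a contradiction.

For \eqref{nonzero.2}, put $\beta := \sum \{1+f_I, x_I\}$ and suppose $\zeta := \sum f_I \ell(f_I) \omega_I$ has a coefficient $c$ with $v(c) = s$. Again put $g := 4T/c$. Then $\{1+g\}\beta$ lies in $U^{\delta + 2e - s - \iota} = 0$. On the other hand $v(f_I g) \ge 2e - \iota$, and both $v(f_I)$ and $v(g)$ exceed $\iota$. So \eqref{product} gives $\{1+f_I, 1+g\} = \{1 - f_I g, f_I\}$. By Lemma \ref{expand} at the level $2e - \iota$, we get $\{1+g\}\beta = \e(g\zeta) \ne 0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The residue field} \label{residue.sec}

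We start with some linear algebra that will be used twice. Let $M = \bigoplus_{S \subseteq [t]} M_S$ be an $\F_2$-vector space, and let $\Lambda$ be the exterior algebra on $\omega_1, \ldots, \omega_t$. Write $\eta = \sum \eta_S$ for the resulting decomposition of $\eta \in M \ot \Lambda$. Put $\dd\eta := \sum_S \omega^S \eta_S$. Let $\kappa\eta$ be the sum, over nonempty $S$, of the contraction of $\eta_S$ at the index $\max S$. Then $\dd^2 = 0$ and
\begin{equation} \label{homotopy}
\eta = \eta_\emptyset + \dd\kappa\eta + \kappa\dd\eta.
\end{equation}
If $\eta$ involves only $\omega_1, \ldots, \omega_r$, then so does $\kappa\eta$, and moreover
\begin{equation} \label{support}
(\kappa\eta)_S = 0 \quad \text{unless $S \subseteq [r]$.}
\end{equation}

Now let $F$ be a field of characteristic $2$. Write $\dlog y$ for $\dd y_1/y_1 \wedge \cdots \wedge \dd y_n/y_n$ when $y = (y_1, \ldots, y_n)$. Let $H^{n+1}(F)$ be the quotient of $\Omega^n_F$ by the exact forms and the forms $(f^2+f) \dlog y$. We use the following results.
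\begin{itemize}
\item[(A)] The map $\dlog \colon k_d(F) \to \Omega^d_F$ is injective \cite{Kato:forms}.
\item[(B)] If $f \dlog y$ is nonzero in $H^{n+1}(F)$, then the quadratic Pfister form $\pf{y} \ot (X^2 + XY + fY^2)$ is anisotropic \cite{Kato:forms}.
\item[(C)] If $y_1, \ldots, y_n$ are $2$-independent and $F'$ is the function field of the quadric $\pf{y} = 0$, then the kernel of $H^{n+1}(F) \to H^{n+1}(F')$ is the image of $F \dlog y$ \cite{AB}.
\end{itemize}

Suppose $F$ has a finite $2$-basis $b = (b_1, \ldots, b_t)$. With $M_S = F^2 b^S$ and $\omega_j = \dd b_j/b_j$, the complex $M \ot \Lambda$ is the de Rham complex of $F$. Put $\wp(\sum g_I \omega_I) := \sum (g_I^2 + g_I) \omega_I$. The inverse Cartier operator shows that $\wp(f \dlog y) \equiv (f^2+f) \dlog y$ modulo exact forms. So $H^{n+1}(F) = \Omega^n_F/(\wp\Omega^n_F + \dd\Omega_F^{n-1})$, and $\wp(\dlog y)$ is exact.

Order the subsets $I$ of $[t]$ by the value of $\sum_{i \in I} 2^i$. The \emph{leading term} of a form is its nonzero term $c\,\omega_I$ with $I$ largest. The next lemma is Kato's \cite{Kato:forms}. We give a proof because we need it for this particular order.

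\begin{lem} \label{Kato}
Let $c \in F^\times$. If some exact form equals $(c^2+c)\omega_I$ plus terms with smaller index, then $c\,\omega_I$ is the leading term of $\dlog y$ for some $y$.
\end{lem}

\begin{proof}
Put $F_i := F^2(b_1, \ldots, b_i)$ and call the exact form $\zeta$. Then $\zeta_\emptyset = 0$, and $\omega^S \zeta_S = 0$ for all $S$. If $j = \max S$ is not in $I$, the coefficient of $\omega_{I \cup \{j\}}$ in $\omega^S \zeta_S$ equals that of $\omega_I$ in $\zeta_S$, since the other contributions come from indices larger than $I$. That coefficient therefore vanishes, and
\begin{equation} \label{Kato.eq}
c^2 + c = \sum_{i \in I} b_i u_i \quad \text{with $u_i \in F_{i-1}$.}
\end{equation}

Put $D_i := b_i\, \partial/\partial b_i$. We claim that \eqref{Kato.eq} implies $c = \prod_{i \in I} D_i y_i/y_i$ for some $y_i \in F_i^\times$. If $I$ is empty, then $c = 1$. Otherwise let $i = \max I$ and put
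\[
c' := c + b_i u_i = c^2 + \sum_{l \in I \setminus \{i\}} b_l u_l \in F_{i-1}.
\]
This is nonzero, because $c \ne 0$ and $b$ is $2$-independent. For $y_i := c/b_i = c'/b_i + u_i$ we have $D_i y_i/y_i = c'/c$. The element $c_1 := c^2/c'$ satisfies $c = c_1 \cdot c'/c$ and
\[
c_1^2 + c_1 = (c/c')^2 \sum_{l \in I \setminus \{i\}} b_l u_l,
\]
so the claim follows by induction. As $\dd y_i/y_i$ involves only $\omega_1, \ldots, \omega_i$, the leading term of $\dlog y$ is $c\,\omega_I$.
\end{proof}

\begin{prop} \label{char2}
Let $[F:F^2]$ be finite and let $x = (x_1, \ldots, x_r)$ be $2$-independent in $F$. If $\varphi = \sum_I f_I \dlog x_I$ vanishes in $H^{n+1}(F)$, then
\[
\varphi = \sum_I (g_I^2 + g_I) \dlog x_I + \sum_{S,J} \dd(h_{S,J}^2\, x^S \dlog x_J)
\]
for some $g_I, h_{S,J} \in F$, where $I$, $J$, and $S$ range over subsets of $[r]$.
\end{prop}

\begin{proof}
Extend $x$ to a $2$-basis $b$ that begins with $x$. Write $\varphi = \wp\theta + \zeta$ with $\zeta$ exact. Suppose the leading term $c\,\omega_I$ of $\theta$ has $I \not\subseteq [r]$. Every subset of $[r]$ is smaller than $I$, so Lemma \ref{Kato} applies to $\zeta$. Subtracting the resulting form $\dlog y$ from $\theta$ lowers its leading term and changes $\wp\theta$ by an exact form. After finitely many steps $\theta$ involves only $\omega_1, \ldots, \omega_r$, and then so does $\zeta$. By \eqref{homotopy} we have $\zeta = \dd\kappa\zeta$, and \eqref{support} finishes the proof.
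\end{proof}

We now compare $H^{n+1}(F)$ with the last step of the unit filtration. For discrete valuations the following is in \cite{Kato:cdvf}.

\begin{lem} \label{top}
Let $K$ be dyadic with residue field $F$.
\begin{enumerate}
\item \label{top.1} There is a homomorphism $\rho \colon H^{n+1}(F) \to k_{n+1}(K)$ such that $\rho(\bar{f} \dlog \bar{y}) = \{1+4f, y_1, \ldots, y_n\}$ for $f \in \cO$ and $y_i \in \cO^\times$.
\item \label{top.2} The map $\rho$ is injective. If $v(\pi) \notin 2\Gamma$ and $\rho(\varphi) + \rho(\psi)\{\pi\} = 0$, then $\varphi = 0$ and $\psi = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The symbol in \eqref{top.1} is the bracket $[4f; y]$ at the level $2e$, where $U^{3e} = 0$. By \eqref{product} it depends only on the residues of $f$ and the $y_i$. Given finitely many such symbols, choose units $x_j$ with $2$-independent residues such that all the $\bar{y}_i$ lie in $F^2(\bar{x})$. After changing the lifts, the $y_i$ have expansions in $x$. Lemma \ref{expand} then shows that the sum of the symbols depends only on the sum of the forms $\bar{f} \dlog \bar{y}$. The resulting map on $\Omega^n_F$ factors through $H^{n+1}(F)$ by \eqref{rules}.

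Every nonzero class in $H^{n+1}(F)$ becomes a single nonzero term $\bar{f} \dlog \bar{y}$ over some extension $F'$ of $F$. This is clear for $n = 0$. For $n > 0$, kill the terms one at a time by function fields as in (C), and stop at the last field over which the class is nonzero.

Let $K'/K$ be a henselian extension with residue field $F'$ and value group $\Gamma$. Over $K'$, the form $\pf{1+4f, y}$ is isometric to $\pf{y} \ot (X^2 + XY - fY^2)$, whose reduction is anisotropic by (B). So it is anisotropic, and its nonzero values have valuation in $2\Gamma$. This proves that $\rho$ is injective, and also that $\rho(\psi)\{\pi\} \ne 0$ for $\psi \ne 0$. Finally, if $\rho(\varphi) + \rho(\psi)\{\pi\} = 0$, then passing to $K(\sqrt{\pi})$, whose residue field is $F$, shows that $\varphi = 0$. Hence $\psi = 0$ too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spherically complete fields} \label{complete.sec}

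Call a dyadic field \emph{admissible} if its value group is $\Z$ or $\R$, the degree $[F:F^2]$ is finite, and it is spherically complete, meaning that every chain of closed balls has a common point. In this section $K$ is admissible.

\begin{lem} \label{basis}
Let $x$ be orthogonal and $y \in K^\times$. Then $y$ has an expansion either in $x$ or in an orthogonal sequence obtained by appending one element to $x$. Moreover, $x$ extends to a finite orthogonal sequence in which every element of $K^\times$ has an expansion.
\end{lem}

\begin{proof}
Put $\gamma := v(y)$, and consider the tuples $c = (c_S)$ with $c_S^2 x^S \in \fa_\gamma$. The map $c \mapsto \sum c_S^2 x^S$ is additive modulo $2\fa_\gamma$. So, by orthogonality, for each real $\mu$ with $\gamma \le \mu \le \gamma + e$ the set of $c$ such that $v(y - \sum c_S^2 x^S) \ge \mu$ is empty or a product of closed balls. Choose $c$ in all of the nonempty ones and put $x' := y - \sum c_S^2 x^S$.

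If $x' \in 2\fa_\gamma$, we have an expansion in $x$. Otherwise the approximation cannot be improved, so the leading form of $x'$ is not in the graded subfield of $\gr K$ generated by the squares and the leading forms of the $x_j$. Then $(x, x')$ is orthogonal, and $y = \sum c_S^2 x^S + x'$ is an expansion in it.

The length $r$ of an orthogonal sequence satisfies $2^r \le [F:F^2] \cdot |\Gamma/2\Gamma|$, which gives the last claim.
\end{proof}

The next result is a converse to the second part of Lemma \ref{expand}. What matters is that only the given sequence $x$ occurs in its conclusion.

\begin{prop} \label{double}
Let $x = (x_1, \ldots, x_r)$ be orthogonal and $0 < \gamma \le e$. If $\eta \in \fa_\gamma \ot \Lambda^n$ has $\e(\eta) = 0$, then $\eta$ is congruent modulo $\fa_{2\gamma}$ to an element of the form \eqref{trivial}, with $I, J, S \subseteq [r]$.
\end{prop}

\begin{proof}
Extend $x$ to a sequence $b = (b_1, \ldots, b_t)$ as in the last claim of Lemma \ref{basis}, and enlarge $\Lambda$ accordingly. Put $M := \fa_\gamma/\fa_{2\gamma}$. As $\gamma \le e$, this is an $\F_2$-vector space and $\e$ is defined on $M \ot \Lambda$. We have $M = \bigoplus_S M_S$, where $M_S$ consists of the classes of the elements $c^2 b^S \in \fa_\gamma$. The valuation of a nonzero element of $M$ is the least valuation of its components. In particular, the operators $\dd$ and $\kappa$ of \S\ref{residue.sec} do not decrease valuations, where the valuation of a form is the least valuation of its coefficients.

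We claim that the additive map
\[
\Phi \colon \{ g \in K \mid g^2 \in \fa_\gamma \} \to M_\emptyset, \qquad g \mapsto (g^2 + 2g)_\emptyset,
\]
is surjective. If $v(g) \ge \gamma$, then $\Phi(g) = 0$. If $v(g) < \gamma$, then $v(2g) > v(g^2)$, so $\Phi(g)$ has the same leading form as $g^2$. Thus, for $f \in M_\emptyset$, the nonempty sets $\{ g \mid v(f - \Phi(g)) \ge \mu \}$ with $\gamma \le \mu \le 2\gamma$ form a chain of closed balls. Choose $g$ in all of them. Then $f - \Phi(g)$ is the class of some $c^2$. It is zero, for otherwise $g + c$ would be a better approximation.

By the claim, after subtracting a sum $\sum_{I \subseteq [r]} (g_I^2 + 2g_I)\omega_I$ we may assume $\eta_\emptyset = 0$. Then \eqref{homotopy} reads $\eta = \dd\kappa\eta + \eta'$ with $\eta' := \kappa\dd\eta$. By \eqref{support}, $\dd\kappa\eta$ has the shape of the second sum in \eqref{trivial}, with $S, J \subseteq [r]$. So $\e(\eta') = 0$, and it remains to show that $\eta' = 0$.

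We have $\dd\eta' = \dd\eta$, hence $\eta' = \kappa\dd\eta'$. If $\eta' \ne 0$, it follows that $\eta'$ and $\dd\eta'$ have the same valuation $s < 2\gamma$. Lift the coefficients of $\eta'$ to $f_I \in \fa_s$. Then $\sum \{1+f_I, b_I\}$ is in $U^{2\gamma}$, while $\sum f_I \ell(f_I) \omega_I$ represents $\dd\eta'$ and so has a coefficient of valuation $s$. This contradicts Proposition \ref{nonzero}\eqref{nonzero.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{relations} for admissible fields} \label{ultra.sec}

Whether two given sums of pure tensors are equal in $(K^\times/K^{\times 2})^{\ot d}$ depends only on which products of their entries are squares, and an equality persists if more of these products are squares. Hence, for fixed $m$, $d$, and $R$, the condition
\begin{equation} \label{formula}
\sum_{j=1}^m a_{j1} \ot \cdots \ot a_{jd} \ \text{ is a sum of at most $R$ Steinberg tensors}
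\end{equation}
is an existential first-order formula in the $a_{ji}$.

Suppose the theorem fails for admissible fields. Then for each integer $\nu$ there is an admissible field $K_\nu$ and a sum of $m$ pure tensors that vanishes in $k_d(K_\nu)$ but is not a sum of $\nu$ or fewer Steinberg tensors. Let $K$ be a nonprincipal ultraproduct of the valued fields $K_\nu$. It is dyadic, and its residue field $F$ is the ultraproduct of the residue fields $F_\nu$. Our tensors define an element $\alpha = \sum_j \{a_{j1}, \ldots, a_{jd}\}$ of $k_d(K)$ whose image in the ultraproduct of the groups $k_d(K_\nu)$ is zero. By \L o\'s's theorem applied to \eqref{formula}, $\alpha \ne 0$.

We now show that $\alpha = 0$. By Lemma \ref{basis}, any $N$ elements of $K_\nu^\times$ have expansions in an orthogonal sequence of length at most $N$. This is a first-order statement, so it holds in $K$.

\subsection*{Infinitesimal levels}
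Let $\Delta$ be the convex subgroup of all $\gamma \in \Gamma$ such that $N|\gamma| < e$ for every integer $N$. Let $w$ be the coarsening of $v$ with value group $\Gamma/\Delta$, and let $U_w$ be the union of the $U^\gamma$ for positive $\gamma \notin \Delta$. We show that $\alpha \in U_w$.

As $w(2) > 0$, the graded ring $\gr_w K$ is a domain of characteristic $2$. Let $E$ be its fraction field. The lowest degree defines a valuation on $E$ whose graded ring is again $\gr_w K$. Taking leading forms therefore gives homomorphisms
\[
K^\times/(1 + \fm_w) \to E^\times \to K^\times/(1 + \fm_w)
\]
whose composition is the identity. If $a + b = 1$ in $K$ or in $E$, then the leading forms satisfy $\bar{a} + \bar{b} = 1$ in degree $0$, or $\bar{a} = 1$, or $\bar{b} = 1$, or $\bar{a} = \bar{b}$. In each case the symbol $\{\bar{a}, \bar{b}\}$ vanishes both in $k_2(E)$ and in $k_2(K)/U_w$. So the two homomorphisms induce maps in degree $d$, and $k_d(K)/U_w$ injects into $k_d(E)$.

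Expand the $a_{ji}$ in an orthogonal sequence $x$. Proposition \ref{nonzero}\eqref{nonzero.1} applies in almost every $K_\nu$, so $\sum_j \ell(a_{j1}) \cdots \ell(a_{jd}) = 0$ in $\cO \ot \Lambda^d$. Map $\cO/2\cO$ to the residue field of $w$, which lies in $E$, and map $\omega_j$ to $\dd\bar{x}_j/\bar{x}_j$. This sends $\ell(a_{ji})$ to $\dd\bar{a}_{ji}/\bar{a}_{ji}$. Thus the image of $\alpha$ in $\Omega^d_E$ is zero. By (A) its image in $k_d(E)$ is zero, so $\alpha \in U_w$.

\subsection*{Doubling the level}
Suppose $\alpha \in U^\gamma$ with $0 < \gamma \le e$. We show that $\alpha \in U^{2\gamma}$. Write $\alpha$ as a finite sum of symbols $\{1+f, y_1, \ldots, y_{d-1}\}$ with $f \in \fa_\gamma$, and expand all the $y_i$ in an orthogonal sequence $x$, of length $r$ say. By Lemma \ref{expand}, $\alpha \equiv \e(\eta) \bmod U^{2\gamma}$ for some $\eta \in \fa_\gamma \ot \Lambda^{d-1}$.

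For almost all $\nu$, the sequence $x_\nu$ is orthogonal and $\e(\eta_\nu) = 0$. By Proposition \ref{double}, $\eta_\nu$ is congruent modulo $\fa_{2\gamma_\nu}$ to an element of the form \eqref{trivial}. The number of unknowns $g_I$ and $h_{S,J}$ depends only on $r$ and $d$, so the same congruence holds for $\eta$ over $K$. Hence $\e(\eta) = 0$ by Lemma \ref{expand}, as required.

We know that $\alpha \in U^\gamma$ for some $\gamma$ with $2^N \gamma \ge e$ for an integer $N$. Finitely many doublings give $\alpha \in U^e$, and one more gives $\alpha \in U^{2e}$.

\subsection*{The last level}
The group $\Gamma/2\Gamma$ has order at most $2$. If it is nontrivial, choose $\pi \in K^\times$ with $v(\pi) \notin 2\Gamma$. If it is trivial, omit $\pi$ and $\psi$ from what follows. Modulo squares, every element of $K^\times$ is a unit or $\pi$ times a unit, and $\{\pi, \pi\} = \{-1, \pi\}$. Therefore
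\[
\alpha = \rho(\varphi) + \rho(\psi)\{\pi\} \quad \text{for some $\varphi \in \Omega_F^{d-1}$ and $\psi \in \Omega_F^{d-2}$.}
\]
Choose a finite $2$-independent sequence $x$ in $F$ such that $\varphi$ and $\psi$ are $F$-linear combinations of the forms $\dlog x_I$. By Lemma \ref{top}\eqref{top.2}, for almost all $\nu$ the forms $\varphi_\nu$ and $\psi_\nu$ vanish in $H^d(F_\nu)$ and $H^{d-1}(F_\nu)$. Proposition \ref{char2} expresses this by equations in a number of unknowns that does not depend on $\nu$. So $\varphi$ and $\psi$ vanish in $H^d(F)$ and $H^{d-1}(F)$, and $\alpha = 0$. This contradiction proves Theorem \ref{relations} for admissible fields.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{relations} in general} \label{general.sec}

Let $K$ be dyadic, and let $\tau$ be a sum of $m$ pure tensors that vanishes in $k_d(K)$. In this section ``bounded'' means bounded in terms of $m$ and $d$.

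The vanishing involves only finitely many elements, so we may assume that $K$ is the henselization of a finitely generated field. It contains $\sqrt{-7}$, because $-7 \in 1 + 4\fm$, so it has finite cohomological dimension. Hence there is an $N$ such that all $N$-fold Pfister forms over $K$ are isotropic. This property and \eqref{formula} are first-order, so we may replace $K$ with an $\aleph_1$-saturated elementary extension.

Let $\Delta_0$ be the smallest convex subgroup of $\Gamma$ that contains $e$, and let $\Delta_1$ be the largest that does not. The coarsening $v_0$ of $v$ with value group $\Gamma_0 := \Gamma/\Delta_0$ is henselian, and its residue field $K_0$ has characteristic $0$. The field $K_0$ carries a valuation with the archimedean value group $\Delta_0/\Delta_1$ and with residue field $F_0$ of characteristic $2$. Because $K$ is $\aleph_1$-saturated, this valued field is maximal, i.e., spherically complete, and its value group is $\Z$ or $\R$ \cite[Th.~1.13]{AK}. Lifts of $N$ elements that are $2$-independent in $F_0$ would give an anisotropic $N$-fold Pfister form over $K$, so $[F_0 : F_0^2]$ is finite. That is, $K_0$ is admissible.

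Choose entries $t_1, \ldots, t_l$ of $\tau$ whose values form a basis of the subspace of $\Gamma_0/2\Gamma_0$ spanned by the values of all the entries. Modulo squares, each entry is a $v_0$-unit times a product of some of the $t_i$. For $a \ne 0, 1$ we have
\[
a \ot (-a) = a \ot (1-a) + a^{-1} \ot (1 - a^{-1}).
\]
So interchanging two entries of a pure tensor, or replacing $t \ot t$ with $t \ot (-1)$, costs a bounded number of Steinberg tensors. Thus, up to a bounded number of Steinberg tensors,
\[
\tau = \sum_{J \subseteq [l]} \beta_J \ot t_J,
\]
where each $\beta_J$ is a sum of a bounded number of pure tensors of $v_0$-units.

As $v_0$ is henselian of residue characteristic $0$, the $v_0$-units modulo squares are identified with $K_0^\times/K_0^{\times 2}$, and the symbols $\{t_J\}$ are linearly independent over $k_*(K_0)$ in $k_*(K)$ \cite[\S2]{Wadsworth}. Hence each $\beta_J$ vanishes in $k_*(K_0)$. By \S\ref{ultra.sec} it is a sum of a bounded number of Steinberg tensors over $K_0$, and these lift to Steinberg tensors over $K$. $\hfill\qed$

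%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{MT} and Corollary \ref{splitting}} \label{MT.sec}

\begin{proof}[Proof of Theorem \ref{MT}]
Suppose there are dyadic fields $K_\nu$ and $n$-dimensional forms $q_\nu \in I^d(K_\nu)$ with $\Pf_d(q_\nu) > \nu$. They define a form $q$ over a nonprincipal ultraproduct $K$. For fixed $j$ and $P$, being Witt equivalent to a signed sum of $P$ Pfister forms of fold $j$ is a first-order condition on an $n$-dimensional form. So we obtain a contradiction once we show that $q \in I^d(K)$.

As $n$ is even, $q \in I(K)$. Suppose $q \in I^j(K)$ with $j < d$, and write $q = \sum_{i=1}^m \pm\pf{a_{i1}, \ldots, a_{ij}}$ in the Witt ring. The corresponding equality holds over almost every $K_\nu$. There the sum lies in $I^{j+1}$, so the sum of the symbols vanishes in $k_j(K_\nu)$ by \cite{OVV}. By Theorem \ref{relations}, condition \eqref{formula} holds in degree $j$ with $R = R(m,j)$ in almost every $K_\nu$, hence in $K$. Therefore $\sum_i \{a_{i1}, \ldots, a_{ij}\} = 0$ in $k_j(K)$, and $q \in I^{j+1}(K)$.
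\end{proof}

\begin{proof}[Proof of Corollary \ref{splitting}]
Write $\alpha$ as a sum of $m$ symbols. Condition \eqref{formula} with $R = R(m,d)$ is a finite disjunction of systems of polynomial equations and inequations over $E$. The unknowns are the entries of the Steinberg tensors and some square roots. Take for $X$ the disjoint union of the corresponding schemes. A point of $X(L)$ shows that $\alpha_L = 0$, and Theorem \ref{relations} gives the converse for dyadic $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{lower} and Corollary \ref{ed}} \label{lower.sec}

Take indeterminates $a_1, \ldots, a_m$, $t_1, \ldots, t_{d-3}$, and $u_S$ for each nonempty $S \subseteq [m]$. Let $K$ be the henselization of $\Q(a, t, u)$ at the Gauss extension of the $2$-adic valuation. Its residue field is $F = \F_2(a,t,u)$. Put
\[
b_j := \prod_{S \ni j} (1 - u_S^2 a^S), \quad \text{so that} \quad \sum_j \{a_j, b_j\} = \sum_S \{a^S, 1 - u_S^2 a^S\} = 0 \text{ in } k_2(K).
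\]
Over $\Q(a,b)$ there is a form $\phi$ of dimension $2m+2$ with $\phi \equiv \sum_j \pf{a_j, b_j} \bmod I^3$. To obtain it, add scalar multiples of the $\pf{a_j, b_j}$ one at a time, choosing each scalar after the first so that a hyperbolic plane splits off. The form $q := \pf{t_1, \ldots, t_{d-3}} \ot \phi$ has dimension $n = 2^{d-2}(m+1)$ and lies in $I^d(K)$.

The following lemma rests on the uniqueness of coordinates with respect to a $2$-basis, much as in the theory of norm fields of totally singular forms \cite{HL}.

\begin{lem} \label{rigid}
If $\Q(a,b,t) \subseteq K_0 \subseteq K$ and $q \in I^d(K_0)$, then $K_0$ has transcendence degree at least $2^m - 1$ over $\Q(a,t)$.
\end{lem}

\begin{proof}
Let $F_0$ be the residue field of $K_0$. By \cite{OVV}, $\sum_j \{t_1, \ldots, t_{d-3}, a_j, b_j\} = 0$ in $k_{d-1}(K_0)$. Specializing to $F_0$ gives
\[
\sum_j \dlog(t_1, \ldots, t_{d-3}, a_j, \bar{b}_j) = 0 \quad \text{in $\Omega^{d-1}_{F_0}$.}
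\]
Fix $j$ and multiply by the $\dd a_i$ for all $i \ne j$. We find that $(t, a, \bar{b}_j)$ is $2$-dependent in $F_0$. As $(t,a)$ is $2$-independent in $F$, it follows that $\bar{b}_j \in F_0^2(t,a)$.

In $F$ we have $\bar{b}_j = \sum_{S \subseteq [m]} c_{j,S}^2\, a^S$ with $c_{j,S} \in \F_2[a,u]$. The coordinates of $\bar{b}_j$ in the monomial basis of $F^2(t,a)$ over $F^2$ are unique, so every $c_{j,S}$ lies in $F_0$. For $j \in S$, the polynomial $c_{j,S}$ is $u_S$ plus terms of degree at least $2$ in $u$. So the $2^m - 1$ elements $c_{\min S, S}$ are algebraically independent over $\F_2(a,t)$, and their lifts to $K_0$ are algebraically independent over $\Q(a,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We count parameters as in \cite{BRV}. Suppose $q = \sum_{i=1}^P \pm \pi_i$ in the Witt ring of $K$. Then the orthogonal sum of $q$ and the $\mp\pi_i$ is a hyperbolic form of dimension $D := n + 2^d P$. Let $K_0$ be generated over $\Q(a,t)$ by the $b_j$, the $dP$ slots of the $\pi_i$, and the $D^2/4$ coordinates of a maximal totally isotropic subspace in a chart of the Grassmannian. Then $q \in I^d(K_0)$, so Lemma \ref{rigid} gives
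\[
2^m \le 1 + m + dP + D^2/4 \le D + D^2/4 \le D^2.
\]
Thus $n + 2^d P \ge 2^{m/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ed}]
Put $P = P(n,d)$. The same count, applied to a diagonalization of an $n$-dimensional form in $I^d$ of a dyadic field, bounds its essential dimension by $n + dP + (n + 2^d P)^2/4$.

For the lower bound, suppose the form $q$ constructed above is isometric over $K$ to a form in $I^d(K_1)$. Apply Lemma \ref{rigid} to the field generated over $K_1$ by $a$, $b$, $t$, and the $n^2$ entries of an isometry. This gives $\trdeg_\Q K_1 + m + n^2 \ge 2^m - 1$.
\end{proof}

\end{document}
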